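\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,array}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\title[Singular vectors for $E(3,8)$: a short proof]{A short proof of the classification of degenerate Verma modules and singular vectors for $E(3,8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Lie superalgebra $E(3,8)$ is one of the five exceptions in Kac's classification of simple infinite-dimensional linearly compact Lie superalgebras \cite{K}. Kac and Rudakov \cite{KR} constructed morphisms of degree at most $4$ between its finite Verma modules and announced the list of the degenerate ones. Computer calculations of singular vectors were reported in \cite{GLS}.

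Cantarini, Caselli and Kac \cite{CCK} recently proved that this list is complete. They classified all singular vectors, and found new ones in degrees $6$ and $7$. Their proof bounds the degree by $14$ through Rudakov's theorem on $W(3)$-modules, and rules out the degrees $5,8,\dots,14$ by computer. Each of the six remaining degrees then needs its own analysis, which relies on computer-assisted calculations and on the duality of \cite{CCK1}.

We give a new proof of both classifications, \cite[Theorems 2.3 and 9.3]{CCK}, stated below as Theorems \ref{degenerate} and \ref{main}. It treats all degrees at once, and uses no computer, no a priori bound on the degree and no duality. From the literature we take only the description of $E(3,8)$ recalled in Section \ref{setting}.

In Section \ref{leading} we show that the leading term of a singular vector satisfies six differential equations, which are short if the generators are suitably ordered. In Section \ref{degree} we keep only the coefficient of the highest power of $\de_2$. A sign argument shows that it lies in an exterior algebra on six generators. In Section \ref{weight} an $\ssl_2$ computation determines the possible weights and gives uniqueness. In Section \ref{existence} we check that the listed vectors are singular.

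Several ingredients come from earlier work. The vectors themselves are those of \cite{KR,CCK}, and in degrees $1,2,3$ we verify them essentially as in \cite{KR}. Leading terms were used for $E(5,10)$ in \cite{CC}. For $E(3,6)$, Kac and Rudakov \cite{KR3} impose the two irreducible components of $\g_1$ one after the other and examine top terms in the $\de_i$; the quotient by $\g_{-3}$, which relates the two superalgebras, appears in \cite{KR}. Writing the singularity conditions as differential equations is the idea of the F-method \cite{KOSS}. The new steps are the system of Proposition \ref{system} and its solution in Sections \ref{degree} and \ref{weight}.

We work over an algebraically closed field $\F$ of characteristic $0$.

\section{The setting}\label{setting}

Let $\g=\prod_{j\geq-3}\g_j$ be $E(3,8)$ with its principal grading; see \cite{CK}, \cite[\S8]{CCK1} and \cite[\S2]{CCK}. Let $Z$ be the plane with basis $z_+,z_-$ and skew form $\langle z_+,z_-\rangle=1$. For $y,z\in Z$ let $y\cdot z\in\ssl(Z)=\ssl_2$ be the map $x\mapsto\langle y,x\rangle z+\langle z,x\rangle y$. The standard basis of $\ssl_2$ is then $E=\frac12z_+\cdot z_+$, $H=-z_+\cdot z_-$, $F=-\frac12z_-\cdot z_-$. For $i,j=1,2,3$ and $y\in Z$ put
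\[
p_i=\de_i,\qquad e_{ij}=x_i\de_j,\qquad d^y=1\otimes y,\qquad d_i^y=x_i\otimes y,\qquad \omega_1^y=(dx_2\wedge dx_3)\otimes y,
\]
and define $\omega_2^y,\omega_3^y$ cyclically. A superscript $\pm$ stands for $z_\pm$.

The spaces $\g_{-3},\g_{-2},\g_{-1}$ are spanned by the $d^y$, the $p_i$ and the $d_i^y$, respectively. We have $\g_0=\gl_3\oplus\ssl_2$, where $\gl_3$ is spanned by the $e_{ij}$. The space $\g_1$ is spanned by the $\omega_i^y$ and the $f\otimes y$ with $f$ a quadratic form in $x_1,x_2,x_3$. The $p_i$ and $e_{ij}$ commute as vector fields do, $\ssl_2$ acts through $Z$, and
\begin{equation}\label{brackets}
\begin{gathered}
{}[p_i,f\otimes y]=\de_if\otimes y,\qquad [e_{ij},f\otimes y]=(x_i\de_jf-\tfrac12\delta_{ij}f)\otimes y,\\
[f\otimes z,g\otimes y]=\langle z,y\rangle\sum_{i,j,l}\varepsilon_{ijl}\,(\de_if)(\de_jg)\,\de_l,\\
[\omega_i^z,d_j^y]=\tfrac12\delta_{ij}\,z\cdot y-\langle z,y\rangle e_{ji},\qquad
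[\omega_i^z,p_j]=0,\qquad [\omega_i^z,d^y]=-\langle z,y\rangle p_i .
\end{gathered}
\end{equation}
The subalgebra $\g_{>0}$ is topologically generated by $\g_1$. The $\g_0$-module $\g_1$ has two irreducible components, with lowest weight vectors $\omega_1^-$ and $x_3^2\otimes z_-$. The grading element is $Y=2(e_{11}+e_{22}+e_{33})$.

We write weights as quadruples $(a,b,c,t)$ of eigenvalues of $e_{11}-e_{22}$, $e_{22}-e_{33}$, $H$, $Y$. If $\mu_i$ is the eigenvalue of $e_{ii}$, the four series of weights of \cite{KR} are characterized as follows:
\begin{equation}\label{types}
\begin{aligned}
A(a,c)&=(a,0,c,-4a+3c):& b&=0,& 2\mu_1+1&=c+1;\\
B(a,c)&=(a,0,c,-4a-3c-6):& b&=0,& 2\mu_1+1&=-(c+1);\\
C(b,c)&=(0,b,c,4b+3c+12):& a&=0,& 2\mu_3-3&=c+1;\\
D(b,c)&=(0,b,c,4b-3c+6):& a&=0,& 2\mu_3-3&=-(c+1).
\end{aligned}
\end{equation}

For a $\g_0$-module $V$, on which $\g_{>0}$ acts by zero, let
\[
M(V)=U(\g)\otimes_{U(\g_{\geq0})}V=U\otimes V,\qquad U=U(\g_{<0}).
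\]
We grade it by giving $\g_{-j}$ degree $j$. If $V$ is finite-dimensional and irreducible, $M(V)$ is a \emph{finite Verma module}, called \emph{degenerate} when it is reducible. We write $M_A(a,c)$ if the highest weight of $V$ is $A(a,c)$, and likewise for $B,C,D$. A \emph{singular vector} is a nonzero weight vector killed by $e_{12}$, $e_{23}$, $E$ and $\g_1$.

\begin{theorem}\label{degenerate}
The degenerate finite Verma modules are exactly the modules $M_A(a,c)$, $M_B(a,c)$, $M_C(b,c)$ and $M_D(b,c)$ with $a,b,c\in\Z_{\geq0}$, other than $M_D(0,0)$.
\end{theorem}

Let $\xi_i$ and $\zeta_\pm$ be the bases dual to $x_i$ and $z_\pm$. We realize the $\g_0$-modules of types $A,B,C,D$ by bihomogeneous polynomials in $(x,z)$, $(x,\zeta)$, $(\xi,z)$, $(\xi,\zeta)$, respectively, with $Y$ acting by the scalar in \eqref{types}. Define $D_0,\dots,D_3$ and $\eta^y$ in $U$ by
\[
d_1^yd_2^yd_3^y=\sum_{j=0}^3\alpha^j\beta^{3-j}D_j\quad(y=\alpha z_++\beta z_-),\qquad \eta^y=\sum_ip_id_i^y .
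\]
For $c\geq-2$ put
\[
\Gamma_c=\sum_{j=0}^{\min(3,c+3)}D_j\otimes\zeta_+^j\zeta_-^{c+3-j}\in M_D(0,c+3).
\]

\begin{theorem}\label{main}
Up to scalars, the singular vectors of positive degree in finite Verma modules are exactly the following, where $a,b,c\in\Z_{\geq0}$. The number in each name is the degree.
{\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
\text{Name}&\text{Vector}&\text{Module}&\text{Weight}\\ \hline
w[1_A]&d_1^+\otimes x_1^az_+^c&M_A(a,c)&A(a+1,c+1)\\
w[1_B]&\sum_\epsilon d_1^\epsilon\otimes x_1^a\zeta_\epsilon\zeta_-^c&M_B(a,c+1)&B(a+1,c)\\
w[1_C]&\sum_id_i^+\otimes\xi_i\xi_3^bz_+^c&M_C(b+1,c)&C(b,c+1)\\
w[1_D]&\sum_{i,\epsilon}d_i^\epsilon\otimes\xi_i\xi_3^b\zeta_\epsilon\zeta_-^c&M_D(b+1,c+1)&D(b,c)\\
w[2_{AB}]&d_1^+d_1^-\otimes x_1^a&M_B(a,0)&A(a+2,0)\\
w[2_{CD}]&\sum_{i,j}d_i^+d_j^-\otimes\xi_i\xi_j\xi_3^b&M_D(b+2,0)&C(b,0)\\
w[2_{AD}]&d_1^+\sum_{i,\epsilon}d_i^\epsilon\otimes\xi_i\zeta_\epsilon\zeta_-&M_D(1,2)&A(1,2)\\
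w[3_{AC}]&D_3\otimes z_+^c&M_C(0,c)&A(0,c+3)\\
w[3_{BD}]&\Gamma_c&M_D(0,c+3)&B(0,c)\\
w[4_{AD}]&D_3\sum_id_i^-\otimes\xi_i&M_D(1,0)&A(0,2)\\
w'[4_{AD}]&d_1^+\Gamma_{-1}&M_D(0,2)&A(1,0)\\
w[6_{AC}]&D_3\big(\eta^--(c+3)d^-+d^+F\big)(1\otimes z_+^c)&M_C(0,c)&A(0,c+2)\\
w[6_{BD}]&(\eta^++c\,d^+)\Gamma_{c-1}&M_D(0,c+2)&B(0,c)\\
w[7_{AD}]&D_3(\eta^--2d^-)\sum_id_i^-\otimes\xi_i&M_D(1,0)&A(0,1)\\
w'[7_{AD}]&\eta^+d_1^+\Gamma_{-2}&M_D(0,1)&A(1,0)
\end{array}
\]}%
Consequently, for non-isomorphic finite Verma modules, $\Hom_\g(M(V'),M(V))$ has dimension $1$ if $M(V)$ and the highest weight of $V'$ occur in the same row, and is zero otherwise.
\end{theorem}

\section{The leading term of a singular vector}\label{leading}

In Sections \ref{leading}--\ref{weight} we fix a singular vector $w$ of positive degree in a finite Verma module $M=M(P\otimes W)$. Here $P$ is the irreducible $\gl_3$-module of highest weight $\mu=(\mu_1,\mu_2,\mu_3)$, and $W$ is the irreducible $\ssl_2$-module of highest weight $c$. Let $\lambda$ and $c'$ be the weights of $w$ for $\gl_3$ and $\ssl_2$. Since $w$ is a highest weight vector of a finite-dimensional $\g_0$-module, the numbers
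\[
a=\mu_1-\mu_2,\quad b=\mu_2-\mu_3,\quad c,\qquad a'=\lambda_1-\lambda_2,\quad b'=\lambda_2-\lambda_3,\quad c'
\]
are all nonnegative integers.

Put $\bar U=U/\g_{-3}U$ and $\bar M=M/\g_{-3}M=\bar U\otimes P\otimes W$. In $\bar U$ the $p_i$ are central, and $[d_i^z,d_j^y]=\langle z,y\rangle\sum_l\varepsilon_{ijl}p_l$. Let $\pi:M\to\bar U\otimes W$ be the map that passes to $\bar M$ and takes the coefficient of the highest weight vector in a weight basis of $P$. We call $u=\pi(w)$ the \emph{leading term} of $w$.

\begin{lemma}\label{nonzero}
The leading term is nonzero.
\end{lemma}

\begin{proof}
Let $I=\g_{-3}$. It is central in $\g_{<0}$, so $I^jM/I^{j+1}M\cong\La^jI\otimes\bar M$ and $I^3M=0$. By \eqref{brackets}, for $j\geq1$ the element $\omega_1^z$ induces a map $\La^jI\otimes\bar M\to\La^{j-1}I\otimes\bar M$, equal to contraction with $-\langle z,\cdot\rangle$ tensored with multiplication by $p_1$. As $p_1$ is injective on $\bar M$, these maps have no common kernel. Hence the image $\bar w$ of $w$ in $\bar M$ is nonzero.

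View $\bar w$ as a map $P^*\to\bar U\otimes W$. It commutes with $e_{12}$ and $e_{23}$, which generate $P^*$ from its lowest weight vector. So its value $u$ on that vector is nonzero.
\end{proof}

Grade $\bar U$ by $\Z^3$, giving $d_i^y$ the $i$-th unit vector as its multidegree. Then $p_1,p_2,p_3$ have multidegrees $(0,1,1)$, $(1,0,1)$, $(1,1,0)$. On multidegree $(n_1,n_2,n_3)$ the element $e_{ii}$ acts by $n_i-\frac12(n_1+n_2+n_3)$, and these eigenvalues determine the $n_i$. Thus $u$ has a multidegree $(n_1,n_2,n_3)$, and
\begin{equation}\label{weights}
\lambda_i=\mu_i+n_i-\tfrac12(n_1+n_2+n_3),\qquad a'=a+n_1-n_2,\qquad b'=b+n_2-n_3.
\end{equation}

The elements $d_i^+,d_i^-$ generate an exterior algebra $\La_i\cong\La Z$. Using the ordered products
\[
q\,A_1A_2A_3,\qquad q\in\F[p]=\F[p_1,p_2,p_3],\quad A_i\in\La_i,
\]
we identify $\bar U$, as an $\ssl_2$-module, with the supercommutative algebra $\F[p]\otimes\La_1\otimes\La_2\otimes\La_3$. Given $z\in Z$, we use the following operators on this algebra:
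\begin{itemize}
\item $d_i$ is exterior multiplication by $d_i^z$;
\item $\iota_i$ is the odd $\F[p]$-linear derivation with $\iota_i(d_j^y)=\delta_{ij}\langle z,y\rangle$;
\item $N_i$ multiplies a monomial by its degree in $\La_i$.
\end{itemize}
We write $u_i=\de u/\de p_i$. Each $\iota_i$ is also a derivation of $\bar U$, since it preserves the defining relations. Left multiplication by $d_i^z$ in $\bar U$ is the operator $L_i$, where
\begin{equation}\label{left}
L_1=d_1,\qquad L_2=d_2-p_3\iota_1,\qquad L_3=d_3+p_2\iota_1-p_1\iota_2 .
\end{equation}
For $l\neq m$ let $\hat e_{lm}$ be the $\F[p]$-linear operator sending $A_1A_2A_3$ to $[e_{lm},A_1A_2A_3]$, so that $\ad e_{lm}=\hat e_{lm}-p_m\,\de/\de p_l$.

We compute $Xw$ for $X\in\g_1$ by moving $X$ to the right through the ordered products. If $[X,d_j^y]=\langle z,y\rangle g$ with $g\in\gl_3$ commuting with $\La_j$, then $[X,A_j]=\iota_j(A_j)\,g$. We denote the resulting contribution to $\pi(Xw)$ by $T_j(g)$. It is obtained from $\bar w$ by applying $\iota_j$, inserting $g$ just after the factor in $\La_j$, and applying $\pi$.

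\begin{lemma}\label{insert}
We have $T_1(e_{32})=\hat e_{32}\iota_1u$ and $T_3(e_{12})=p_2\iota_3u_1-\hat e_{12}\iota_3u$. In all other cases with $m\neq j$,
\[
T_j(e_{lm})=0\quad(l>m),\qquad T_j(e_{lm})=p_m\iota_ju_l-\delta_{jl}\,\iota_mu\quad(l<m).
\]
Moreover,
\begin{gather*}
T_1(e_{22}-e_{33})=(b+N_2-N_3)\iota_1u,\qquad T_2(e_{33}-e_{11})=(N_3-a-b)\iota_2u,\\
T_3(e_{11}-e_{22})=a\,\iota_3u .
\end{gather*}
\end{lemma}

\begin{proof}
The inserted element acts on the factors $A_i$ with $i>j$ and on $P$. This gives the last three formulas.

Among the $A_i$, the element $e_{lm}$ affects only $A_m$. So its action on these factors contributes $\hat e_{lm}\iota_ju$ if $m>j$, and $0$ if $m<j$. If $l>m$, its action on $P$ lowers weights and is killed by $\pi$. If $l<m$, then $e_{lm}w=0$, so acting on the factor $P$ of $\bar w$ is the same as acting by $-\ad e_{lm}$ on the factor $\bar U$. This contributes
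\[
-\iota_j(\ad e_{lm})u=-(\ad e_{lm})\iota_ju-\delta_{jl}\iota_mu=p_m\iota_ju_l-\delta_{jl}\iota_mu-\hat e_{lm}\iota_ju .
\]
Here we used $[\iota_j,\ad e_{lm}]=\delta_{jl}\iota_m$, an identity of derivations which holds on generators. Adding the two contributions proves the lemma.
\end{proof}

\begin{proposition}\label{system}
For every $z\in Z$ the leading term satisfies
\begin{align}
\hat e_{12}\iota_3u&=(d_1-p_3\iota_2+p_2\iota_3)u_1,\label{e11}\\
0&=d_2u_2,\label{e22}\\
\hat e_{32}\iota_1u&=(d_3-p_1\iota_2+p_2\iota_1)u_3,\label{e33}\\
a\,\iota_3u&=d_2u_1+(d_1-p_3\iota_2)u_2,\label{e12}\\
b'\iota_1u&=d_2u_3+(d_3-p_1\iota_2)u_2,\label{e23}\\
(n_3-1-a-b)\,\iota_2u&=d_3u_1+d_1u_3+p_2\iota_2u_2.\label{e13}
\end{align}
\end{proposition}

\begin{proof}
Let $X=f\otimes z\in\g_1$. By \eqref{brackets} we have $[X,\g_{-3}]=0$, so $X$ acts on $\bar M$. Also $[X,p_i]=-\de_if\otimes z$ and $[X,d_j^y]=\langle z,y\rangle g_j$, where $g_j=\sum_{i,l}\varepsilon_{ijl}(\de_if)\de_l$ commutes with $\La_j$. Hence the equation $\pi(Xw)=0$ reads
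\begin{alignat*}{2}
f&=\tfrac12x_1^2:\qquad& L_1u_1&=T_2(e_{13})-T_3(e_{12}),\\
f&=\tfrac12x_2^2:& L_2u_2&=-T_1(e_{23})+T_3(e_{21}),\\
f&=\tfrac12x_3^2:& L_3u_3&=T_1(e_{32})-T_2(e_{31}),\\
f&=x_1x_2:\qquad& L_2u_1+L_1u_2&=-T_1(e_{13})+T_2(e_{23})+T_3(e_{11}-e_{22}),\\
f&=x_2x_3:& L_3u_2+L_2u_3&=T_1(e_{22}-e_{33})-T_2(e_{21})+T_3(e_{31}),\\
f&=x_1x_3:& L_3u_1+L_1u_3&=T_1(e_{12})+T_2(e_{33}-e_{11})-T_3(e_{32}).
\end{alignat*}
Substitute \eqref{left} and Lemma \ref{insert}. In the last two lines use also the Euler relations
\[
n_2u=N_2u+p_1u_1+p_3u_3,\qquad n_3u=N_3u+p_1u_1+p_2u_2,
\]
and $b'=b+n_2-n_3$.
\end{proof}

\section{The degree of a singular vector}\label{degree}

\begin{definition}
Let $k$ be the degree of $u$ in $p_2$. The \emph{core} of $w$ is the coefficient $v\neq0$ of $p_2^k$ in $u$. It has multidegree $(m_1,n_2,m_3)$, where $m_1=n_1-k$ and $m_3=n_3-k$.
\end{definition}

\begin{proposition}\label{core}
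The core lies in $\La_1^{m_1}\otimes\La_2^{n_2}\otimes\La_3^{m_3}\otimes W$; in particular $m_1,n_2,m_3\leq2$. Moreover, one of the following holds:
\begin{enumerate}
\item[(i)] $n_2=k=0$ and $a\,m_3=b'm_1=0$;
\item[(ii)] $n_2\in\{1,2\}$, $k=n_2-1$, $a=b'=0$, $m_1=a'+1$ and $m_3=b+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operators $\hat e_{12}$ and $\hat e_{32}$ preserve the degree in $p_2$. Indeed, they replace a generator $d_2^y$ by $d_1^y$ or $d_3^y$, and restoring the order produces only $p_3$ or $p_1$. Take the coefficient of $p_2^{k+1}$ in \eqref{e11} and \eqref{e33}, and that of $p_2^k$ in \eqref{e12}--\eqref{e13}. With $v_i=\de v/\de p_i$ we get, for all $z\in Z$,
\begin{gather}
\iota_3v_1=0,\qquad \iota_1v_3=0,\label{c1}\\
a\,\iota_3v=d_2v_1,\qquad b'\iota_1v=d_2v_3,\qquad s\,\iota_2v=d_3v_1+d_1v_3,\label{c2}
\end{gather}
where, by \eqref{weights},
\[
s=m_3-1-a-b=m_1-1-a'-b'.
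\]
Equations \eqref{c1} say that $v_1$ has degree $0$ in $\La_3$ and that $v_3$ has degree $0$ in $\La_1$. Note that, for $z\neq0$, the operator $d_i$ is injective on elements of degree $0$ in $\La_i$. We claim that $v_1=v_3=0$.

Suppose first that $s>0$, so that $m_1,m_3\geq2$. Differentiate the last equation of \eqref{c2} with respect to $p_1$. The only term of positive degree in $\La_3$ is $d_3\,\de v_1/\de p_1$, so $\de v_1/\de p_1=0$. But by its multidegree, $v_1$ is homogeneous of degree $m_3-1>0$ in $p_1$. Hence $v_1=0$, and symmetrically $v_3=0$.

Suppose now that $s\leq0$. For an expression $R(z)$ linear in $z$, put $C_i(R)=d_i^-\wedge R(z_+)-d_i^+\wedge R(z_-)$. For any $x$ independent of $z$ we have $C_i(\iota_ix)=N_ix$ and $C_i(d_jx)=C_j(d_ix)$. Applying $C_3$, $C_1$, $C_2$ to the three equations \eqref{c2}, we obtain
\[
s\,N_2v=(a\,N_3+b'N_1)\,v .
\]
Each monomial of $v$ is multiplied by a number $\leq0$ on the left and by a number $\geq0$ on the right. Therefore $sN_2v=0$, so $s\,\iota_2v=0$ and $d_3v_1=-d_1v_3$ for all $z$. This equation shows that $v_1$ has degree $1$ in $\La_1$. Multiplying it by $d_1$ gives $d_1v_1=0$ for all $z$, so $v_1$ also has degree $2$ in $\La_1$. Hence $v_1=0$, and then $v_3=0$. The claim is proved.

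So $v$ involves no $p_i$, and \eqref{c2} reduces to $a\,m_3=b'm_1=s\,n_2=0$. If $k>0$, then \eqref{e22} gives $d_2v=0$ for all $z$, so $n_2=2$. Thus $n_2=0$ implies (i). If $n_2>0$, then $s=0$. Hence $m_1,m_3\geq1$ and $a=b'=0$, so that $m_1=a'+1$ and $m_3=b+1$. Finally $n_3=n_2+b$ by \eqref{weights}, so $k=n_3-m_3=n_2-1$.
\end{proof}

\section{The weight of a singular vector}\label{weight}

We now impose $\omega_1^zw=\omega_3^zw=0$. Let $Q$ be a finite-dimensional $\ssl_2$-module. Let $e_{ii}$ act on $Q$ by a scalar $\kappa$, and $\omega_i^z$ by zero. By \eqref{brackets}, $\omega_i^z$ then acts on $\La_i\otimes Q\cong\La Z\otimes Q$ by the operator $\Omega_\kappa^z$ which kills $1\otimes Q$ and satisfies
\begin{align*}
\Omega_\kappa^z(y\otimes q)&=1\otimes\big(\tfrac12z\cdot y-\kappa\langle z,y\rangle\big)q,\\
\Omega_\kappa^z(z\wedge y\otimes q)&=y\otimes\tfrac12(z\cdot z)q+z\otimes\big(\kappa+1-\tfrac12z\cdot y\big)q\qquad\text{if }\langle z,y\rangle=1.
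\end{align*}
In particular $\Omega_\kappa^z=\Omega_0^z-\kappa\,\iota_i$. For $\rho\in\F$ let $Q[\rho]$ be the sum of the irreducible submodules of $Q$ of dimension $\pm\rho$. It vanishes unless $\rho$ is a nonzero integer.

\begin{lemma}\label{rankone}
Let $m\in\{1,2\}$ and $\rho=2\kappa+1$. The common kernel of the $\Omega_\kappa^z$, $z\in Z$, on $\La^mZ\otimes Q$ is contained in $(\La^mZ\otimes Q[\rho])[\rho+m]$. If it is nonzero, then $m=2$ if and only if $\rho=-1$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is irreducible, with highest weight vector $q$ of weight $r$. The common kernel is an $\ssl_2$-submodule. Let $m=1$. The highest weight vectors of $Z\otimes Q$ satisfy
\[
\Omega_\kappa^-(z_+\otimes q)=(\kappa-\tfrac r2)\,q,\qquad
\Omega_\kappa^+(r\,z_-\otimes q-z_+\otimes Fq)=-r(\kappa+\tfrac r2+1)\,q .
\]
So the component of dimension $r+2$ lies in the kernel only if $\rho=r+1$, and the component of dimension $r>0$ only if $\rho=-r-1$. For $m=2$, the formula for $\Omega^z_\kappa$ shows that a nonzero kernel forces $Q$ to be trivial and $\kappa=-1$.
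\end{proof}

In view of \eqref{types} we put $\sigma=2\mu_3-3$ and $\sigma'=2\lambda_1+1$.

\begin{proposition}\label{ends}
The core satisfies the following.
\begin{enumerate}
\item[(i)] If $m_1>0$, then $\sigma'=\pm(c'+1)$ and $v\in\La_1\otimes(\La_2\otimes\La_3\otimes W)[\sigma'-m_1]$. Moreover, $m_1=2$ if and only if $\sigma'=1$.
\item[(ii)] If $m_3>0$, then $\sigma=\pm(c+1)$ and $v\in\La_1\otimes\La_2\otimes(\La_3\otimes W)[\sigma+m_3]$. Moreover, $m_3=2$ if and only if $\sigma=-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The element $\omega_i^z$ commutes with $\F[p]$ and maps $\g_{-3}M$ into $\g_{-3}M+p_iM$. So, modulo $p_i$, we may compute $\pi(\omega_i^zw)$ from $\bar w$. The factor in $\La_j$, $j\neq i$, contributes $-T_j(e_{ji})$, and the factor in $\La_i$ contributes an operator $\Omega^z_\kappa$. We then take the coefficient of $p_2^k$. By Proposition \ref{core}, reduction modulo $p_1$ or $p_3$ leaves $v$ unchanged.

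Let $i=1$. By Lemma \ref{insert}, $T_2(e_{21})=T_3(e_{31})=0$. Hence $\Omega_\kappa^zv=0$, where $Q=\La_2^{n_2}\otimes\La_3^{m_3}\otimes W$ and $\kappa=\mu_1-\frac12(n_2+m_3)$. By \eqref{weights}, $2\kappa+1=\sigma'-m_1$. Since $v$ is an $\ssl_2$-highest weight vector of weight $c'$, Lemma \ref{rankone} gives (i).

Let $i=3$. By Lemma \ref{insert}, $-T_1(e_{13})-T_2(e_{23})\equiv2\iota_3u$ modulo $p_3$. Hence $v$ is killed by $\Omega_{\mu_3}^z+2\iota_3=\Omega_{\mu_3-2}^z$, acting on the factor $\La_3\otimes W$. Lemma \ref{rankone} with $Q=W$ and $\rho=\sigma$ gives (ii).
\end{proof}

\begin{proposition}\label{necessary}
The module $M$ and the weight of $w$ occur in one row of the table in Theorem \ref{main}. They determine $w$ up to a scalar.
\end{proposition}

\begin{proof}
We combine Propositions \ref{core} and \ref{ends}, and read off the types from \eqref{types}.

\emph{Case $m_3=0$.} Then $n_2=k=0$, $m_1>0$, $b=b'=0$ and $a'=a+m_1$. We have $\sigma'=\pm(c'+1)$ and $2\mu_1+1=\sigma'-m_1=\pm(c+1)$. If $m_1=1$, then $\sigma'\geq2$ or $\sigma'\leq-1$, which are the rows $w[1_A]$ and $w[1_B]$. If $m_1=2$, then $\sigma'=1$, which is the row $w[2_{AB}]$.

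\emph{Case $m_1=0$.} Then $n_2=k=0$, $m_3>0$, $a=a'=0$ and $b=b'+m_3$. We have $\sigma=\pm(c+1)$ and $2\lambda_3-3=\sigma+m_3=\pm(c'+1)$. If $m_3=1$, then $\sigma\geq1$ or $\sigma\leq-2$, which are the rows $w[1_C]$ and $w[1_D]$. If $m_3=2$, then $\sigma=-1$, which is the row $w[2_{CD}]$.

\emph{Case $m_1,m_3>0$.} Then $a=b'=0$, the weight of $w$ has type $A$ or $B$, and $M$ has type $C$ or $D$. By \eqref{weights},
\[
a'=n_1-n_2,\qquad b=n_3-n_2,\qquad \sigma'-\sigma=n_1+n_3-3n_2+4 .
\]
Let $n_2=0$. The numbers $\sigma'-m_1$ and $\sigma+m_3$ differ by $4$. They also agree up to sign, because they label the same isotypic component of $\La_3\otimes W$. So they equal $2$ and $-2$. Then $\sigma'\neq1$ and $\sigma\neq-1$, whence $m_1=m_3=1$, $\sigma'=3$ and $\sigma=-3$. This is the row $w[2_{AD}]$.

Let $n_2\in\{1,2\}$. Now $\sigma'-\sigma=m_1+m_3+2-n_2$, and there are four possibilities.
\begin{itemize}
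\item $(m_1,m_3)=(1,1)$. Here $\sigma'=\sigma+4-n_2$, with $\sigma\neq0,-1$ and $\sigma'\neq0,1$. So $\sigma$ and $\sigma'$ have the same sign. The positive sign gives the rows $w[3_{AC}]$, $w[6_{AC}]$, and the negative sign gives $w[3_{BD}]$, $w[6_{BD}]$.
\item $(m_1,m_3)=(1,2)$. Here $\sigma=-1$ and $\sigma'=4-n_2$, which gives $w[4_{AD}]$, $w[7_{AD}]$.
\item $(m_1,m_3)=(2,1)$. Here $\sigma'=1$ and $\sigma=n_2-4$, which gives $w'[4_{AD}]$, $w'[7_{AD}]$.
\item $(m_1,m_3)=(2,2)$. Here $2=\sigma'-\sigma=6-n_2$, which is impossible.
\end{itemize}

For uniqueness, fix $M$ and the weight. They determine $(n_1,n_2,n_3)$ and $k=\max(n_2-1,0)$. So $w\mapsto v$ is an injective linear map on the space formed by zero and the singular vectors of this weight. Its image consists of highest weight vectors of weight $c'$ in
\[
\La_1^{m_1}\otimes\big(\La_2^{n_2}\otimes(\La_3^{m_3}\otimes W)\big).
\]
A tensor product of two irreducible $\ssl_2$-modules is multiplicity free. If $m_1m_3=0$, at most one exterior factor is nontrivial. Otherwise Proposition \ref{ends} prescribes the irreducible component inside each pair of parentheses. In both cases $v$ is unique up to a scalar.
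\end{proof}

\section{Existence and completion of the proof}\label{existence}

It remains to show that the vectors in the table are singular. From now on products are taken in $U$. The elements $D_j$, $\eta^y$, $d^y$ commute with $\ssl_3$. For fixed $y$ the $d_i^y$ anticommute, so $d_i^y\,d_1^yd_2^yd_3^y=0$. From this and \eqref{brackets} we get
\begin{equation}\label{rel}
\begin{gathered}
d_i^+D_3=D_3d_i^+=0,\qquad d_i^+D_2=-d_i^-D_3,\qquad d_3^-d_3^+D_j=0,\\
\eta^yd_i^z+d_i^z\eta^y=-d^zd_i^y,\qquad \eta^+D_3=0,\qquad D_3\eta^+=3D_3d^+ .
\end{gathered}
\end{equation}

\begin{lemma}\label{highest}
Each vector in the table is nonzero, has the stated weight, and is killed by $e_{12}$, $e_{23}$ and $E$.
\end{lemma}

\begin{proof}
Up to the choice of a basis vector of $W$, each leading term has one of the coefficients
\begin{gather*}
d_i^\pm,\quad d_i^+d_j^-,\quad D_3,\quad D_3d_3^-,\quad D_3\eta^-,\quad D_3\eta^-d_3^-,\\
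D_0,\quad d_1^+D_0,\quad \eta^+D_0,\quad \eta^+d_1^+D_0 .
\end{gather*}
These are nonzero in $\bar U$ by the Poincar\'e--Birkhoff--Witt theorem, with the $d_i^+$ ordered before the $d_i^-$. The weights are read off from the formulas.

The element $\sum_id_i^y\otimes\xi_i$ is $\ssl_3$-invariant, and $\nabla_i=\sum_\epsilon d_i^\epsilon\otimes\zeta_\epsilon$ is $\ssl_2$-invariant. This makes the last assertion clear, except for the action of $E$ on three vectors. For these, put $t^\pm=\sum_id_i^\pm\otimes\xi_i$. By \eqref{rel}, $Ew[4_{AD}]=D_3t^+=0$, and
\begin{align*}
Ew[6_{AC}]&=D_3\big(\eta^+-(c+3)d^++c\,d^+\big)\otimes z_+^c=0,\\
Ew[7_{AD}]&=D_3(\eta^+-2d^+)t^-+D_3(\eta^--2d^-)t^+=D_3d^+t^--D_3d^+t^-=0.\qedhere
\end{align*}
\end{proof}

Let $\theta=\omega_1^-$ and $\psi=-\frac12x_3^2\otimes z_-$ be the lowest weight vectors of $\g_1$. Call a vector \emph{null} if both kill it. A null $\g_0$-highest weight vector is singular. With $h=e_{11}-\frac12H$, the only nonzero brackets of $\theta$ and $\psi$ with the basis of $\g_{<0}$ are
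\begin{gather*}
[\theta,d_1^+]=h,\quad[\theta,d_2^+]=e_{21},\quad[\theta,d_3^+]=e_{31},\quad[\theta,d_1^-]=-F,\quad[\theta,d^+]=p_1,\\
[\psi,d_1^+]=e_{32},\quad[\psi,d_2^+]=-e_{31},\quad[\psi,p_3]=d_3^- .
\end{gather*}

\begin{lemma}\label{build}
Let $m$ be a null $\ssl_3$-invariant vector in a $\g$-module, with $hm=\gamma m$. Then $\psi D_jm=0$ for all $j$, and the following vectors are null:
\begin{enumerate}
\item[(a)] $d_1^+m$, if $\gamma=0$;
\item[(b)] $D_3m$ and $D_3(\eta^-+\alpha d^-+d^+F)m$ for all $\alpha\in\F$, if $\gamma=2$;
\item[(c)] $(\eta^+-\gamma d^+)m$, if $d_3^-d_3^+m=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\psi d_1^yd_2^yd_3^ym=\langle y,z_-\rangle d_3^yd_3^ym=0$, which is the first assertion. The brackets above also give
\begin{gather*}
\theta d_1^+m=\gamma m,\qquad \psi d_1^+m=0,\qquad \theta D_3m=(\gamma-2)d_2^+d_3^+m,\\
\theta\eta^+m=\gamma p_1m,\qquad\psi\eta^+m=d_3^-d_3^+m,\qquad\theta\eta^-m=-p_1Fm,\qquad\psi\eta^-m=0 .
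\end{gather*}
This proves (a), (c) and the first half of (b). Since $F$ commutes with $\theta$ and $\psi$, it also shows that $(\eta^-+\alpha d^-+d^+F)m$ is null. That vector is $\ssl_3$-invariant and has $h$-eigenvalue $\gamma$, so the first half of (b) applies to it.
\end{proof}

\begin{proposition}\label{exist}
Every vector in the table is null, and hence singular.
\end{proposition}

\begin{proof}
On polynomials in $\zeta_\pm$ the element $F$ acts as $-\zeta_+\de/\de\zeta_-$. Therefore, for every $c\in\Z$,
\begin{equation}\label{zeta}
\big(-\tfrac{c+3}2-\tfrac12H\big)\zeta_+\zeta_-^c-F\zeta_-^{c+1}=0 .
\end{equation}

\emph{Degrees $1$ and $2$.} Let $V=P\otimes W$ be the inducing module, with $\mu$ the highest weight of $P$. In types $A$ and $B$, for $g\in x_1^a\otimes W$, put $\Delta^\pm g=d_1^\pm\otimes g$, $g'=g$ and $\kappa=\mu_1$. In types $C$ and $D$, for a polynomial $g$ with $\xi_1g\in V$, put $\Delta^\pm g=\sum_id_i^\pm\otimes\xi_ig$, $g'=\xi_1g$ and $\kappa=\mu_3-2$. In types $C$ and $D$ the element $e_{lm}$ acts on $V$ as $\mu_1\delta_{lm}-\xi_m\de/\de\xi_l$. In all four types we obtain
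\[
\psi\Delta^\pm g=0,\qquad\theta\Delta^+g=(\kappa-\tfrac12H)g',\qquad\theta\Delta^-g=-Fg' .
\]
For $w[1_A]$ and $w[1_C]$ we have $\kappa=c/2$, so they are null. For $w[1_B]$ and $w[1_D]$ we have $\kappa=-(c+3)/2$, so they are null by \eqref{zeta}.

Next, $w[2_{AB}]=-d_1^-\Delta^+x_1^a$ and $w[2_{CD}]=-\sum_jd_j^-\Delta^+(\xi_j\xi_3^b)$, with $\kappa=-1$. Both are killed by $\psi$, and $\theta$ sends them to $(1+\kappa)\Delta^-x_1^a=0$ and $(1+\kappa)\Delta^-(\xi_1\xi_3^b)=0$. The vector $w[2_{AD}]$ is null by Lemma \ref{build}(a), applied to the vector $w[1_D]$ of weight $D(0,1)$.

\emph{The vectors beginning with $D_3$.} The vectors $1\otimes z_+^c\in M_C(0,c)$ and $t^-=\Delta^-1\in M_D(1,0)$ are null and $\ssl_3$-invariant, with $h$-eigenvalue $2$. Also $Ft^-=0$. So Lemma \ref{build}(b) covers $w[3_{AC}]$, $w[6_{AC}]$, $w[4_{AD}]$ and $w[7_{AD}]$.

\emph{The vectors involving $\Gamma$.} For $c\geq-2$, enlarge the inducing module of $M_D(0,c+3)$ by allowing negative powers of $\zeta_-$. The module induced from this larger $\g_0$-module contains $M_D(0,c+3)$. In it consider
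\[
\tilde\Gamma_c=\sum_{j=0}^3D_j\otimes\zeta_+^j\zeta_-^{c+3-j}=d_1^+m_++d_1^-m_-,\qquad m_\pm=\nabla_2\nabla_3(1\otimes\zeta_\pm\zeta_-^c).
\]
The vectors $m_\pm$ are killed by $\theta$ and have $e_{11}$-eigenvalue $-(c+3)/2$. Hence $\theta\tilde\Gamma_c=hm_+-Fm_-=0$ by \eqref{zeta}, while $\psi\tilde\Gamma_c=0$ by Lemma \ref{build}. So $\tilde\Gamma_c$ is null. It is $\ssl_3$-invariant, has $h$-eigenvalue $-c-1$, and is killed by $d_3^-d_3^+$. By Lemma \ref{build}(c), $(\eta^++(c+1)d^+)\tilde\Gamma_c$ is null as well, and its $h$-eigenvalue is $-c-2$. By Lemma \ref{build}(a) and \eqref{rel}, so are
\[
d_1^+\tilde\Gamma_{-1}\qquad\text{and}\qquad d_1^+(\eta^+-d^+)\tilde\Gamma_{-2}=-\eta^+d_1^+\tilde\Gamma_{-2}.
\]
For $c\geq0$ we have $\tilde\Gamma_c=\Gamma_c$. In $d_1^+\tilde\Gamma_{-1}$, $\eta^+\tilde\Gamma_{-1}$ and $\eta^+d_1^+\tilde\Gamma_{-2}$ the negative powers of $\zeta_-$ drop out, because \eqref{rel} gives $d_1^+D_3=\eta^+D_3=0$ and $\eta^+d_1^+D_2=-\eta^+d_1^-D_3=0$. Thus $w[3_{BD}]$, $w[6_{BD}]$, $w'[4_{AD}]$ and $w'[7_{AD}]$ are null.
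\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{degenerate}]
Propositions \ref{necessary} and \ref{exist} give the list of singular vectors. Since $\g_1$ generates $\g_{>0}$, a singular vector generates an irreducible $\g_0$-module killed by $\g_{>0}$. By the universal property of induction, nonzero morphisms $M(V')\to M(V)$ therefore correspond to singular vectors of $M(V)$ whose weight is the highest weight of $V'$. This proves Theorem \ref{main}.

A singular vector of positive degree generates a proper submodule. Conversely, a nonzero proper submodule is graded by $Y$ and meets $1\otimes V$ trivially, so its component of lowest degree contains a singular vector of positive degree. The degenerate modules are thus those in the third column of the table, and these are the modules listed in Theorem \ref{degenerate}.
\end{proof}

\end{document}
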